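\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defi}{Definition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\fe}{\mathfrak{e}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\eps}{\varepsilon}
\newcommand{\sumstar}{\sideset{}{^*}\sum}
\newcommand{\sumflat}{\sideset{}{^\flat}\sum}

\begin{document}

\title{A short proof of the quadratic large sieve over number fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

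\begin{abstract}
We give a short proof of the large sieve inequality of Goldmakher and Louvel for quadratic Hecke families over an arbitrary number field. The contribution of the squares, which accounts for most of the original argument, is handled by one contour shift.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Heath-Brown's quadratic large sieve \cite{HB} is the estimate
\begin{equation}\label{eq:HB}
\sum_{a\le M}\Big|\sum_{b\le N}\lambda_b\Big(\frac ab\Big)\Big|^2
\ll_\eps (MN)^\eps(M+N)\sum_{b\le N}|\lambda_b|^2,
\end{equation}
in which $a$ and $b$ run over odd squarefree positive integers. It was extended to $\Q(i)$ by Onodera \cite{O}, and to all number fields by Goldmakher and Louvel \cite{GL}. The purpose of this note is to prove the general result in a few pages, with Hecke's functional equation as the only substantial input.

Fix a number field $k$. Ideals are always nonzero and integral, $\N\fa$ is the norm of $\fa$, and $I(\fc)$ is the set of ideals coprime to $\fc$. The substitute for the Jacobi symbol is the following notion, taken from \cite[Definition 1]{GL}.

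\begin{defi}\label{def:family}
A \textbf{quadratic Hecke family} with respect to $\fc$ consists of primitive Hecke characters $\chi_\fa$ of trivial infinite type, one for each squarefree $\fa\in I(\fc)$, such that:
\begin{enumerate}
\item each $\chi_\fa$ has order at most $2$;
\item for some finite group $G$, some homomorphism $[\cdot]:I(\fc)\to G$ and some function $C:G\times G\to\{\pm1\}$, we have
\[
\chi_\fa(\fb)=\chi_\fb(\fa)\,C([\fa],[\fb])
\]
whenever $\fa,\fb\in I(\fc)$ are squarefree and coprime;
\item if moreover $[\fa]=[\fb]$, then $\chi_\fa\chi_\fb$ has conductor $\fa\fb$.
\end{enumerate}
\end{defi}

The basic example comes from work of Fisher and Friedberg \cite{FF}; see \cite[Section 2]{GL}. We write $\sum^*$ for a sum over the squarefree ideals in $I(\fc)$, and $\sum^\flat$ for a sum over all squarefree ideals.

\begin{thm}[Goldmakher--Louvel]\label{thm:main}
Fix a quadratic Hecke family $\{\chi_\fa\}$ with respect to an ideal $\fc$ of $k$. For all $\eps>0$, all $M,N\ge1$ and all complex numbers $\lambda_\fb$,
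\begin{equation}\label{eq:main}
\sumstar_{\N\fa\le M}\Big|\sumstar_{\N\fb\le N}\lambda_\fb\chi_\fb(\fa)\Big|^2
\ll (MN)^\eps(M+N)\sumstar_{\N\fb\le N}|\lambda_\fb|^2 .
\end{equation}
\end{thm}

Implied constants may depend on $\eps$ and on the fixed data: $k$, $\fc$ and the family. If each $\chi_\fa$ has conductor $\fa$ times a divisor of $\fc$, as in the basic example, then the constant in \eqref{eq:main} depends only on $k$, $\fc$ and $\eps$; see Remark~\ref{rem:constant}.

Our strategy is Heath-Brown's. By positivity one extends the outer sum to all ideals with large squarefree part, and then one dualizes. The squares produce two large terms, which have to cancel. Reciprocity then turns a bound $M+N^\alpha$ into $M+N^{2-1/\alpha}$. From \cite{GL} we take the idea of dualizing with the functional equation, whose root number is $1$.

What differs is the treatment of the squares. In \cite{HB} and \cite{GL}, and in Liu's explicit version \cite{Li} of \eqref{eq:HB}, they are evaluated by a second Poisson summation. In \cite{GL} this leads to two main terms, which agree only approximately, and to five error terms. Large common factors of the moduli need two auxiliary norms and an iteration of their own.

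Here we keep the original and dual sums inside one Mellin integral, and we use the functional equation of the \emph{imprimitive} $L$-function. The squares contribute a factor $\zeta_k(2s)$, and the rest of the integrand vanishes at $s=1/2$, whatever the common factor of the moduli. Thus no main terms arise, and a single bilinear estimate finishes the argument. We also need neither a monotonicity lemma nor a separate character sum estimate to start the recursion. Poles that cancel between the two halves of an approximate functional equation are familiar from moment problems \cite{CFKRS}, and \v Cech \cite{Ce} has used Mellin inversion in place of Poisson summation for a related double character sum.

Two recent papers should be mentioned. De Faveri \cite{dF} has improved the large sieve for characters of each order $n\ge3$. For $k=\Q$, Jiang, Lau and Tang \cite{JLT} have found a proof of \eqref{eq:HB} without recursion, which even removes the factor $(MN)^\eps$ on dyadic intervals. It combines a self-dual modification of the characters, a decomposition into sums of squares, and a specially constructed positive weight. The Mellin transform of that weight converges for $0<\Re s<1$ and is a holomorphic multiple of $(2s-1)\zeta(2s)$ there. Such a transform is positive on the real axis, so the weight has no direct analogue when $\zeta_k$ vanishes in $(0,1)$, as it does for some fields \cite{Ar}. We use none of these three devices, and our weight is $e^{-x^2}$ for every $k$.

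The paper is arranged as follows. Section~\ref{sec:family} contains the bookkeeping for Hecke families, and Section~\ref{sec:summation} the summation formula. In Section~\ref{sec:reduction} we reduce Theorem~\ref{thm:main} to a recursive estimate, Proposition~\ref{prop:rec}, which is proved in Section~\ref{sec:proof}. We use freely that there are $O(X)$ ideals of norm at most $X$, and that the divisor function satisfies $\tau(\fa)\ll\N\fa^\eps$.

\section{Normalizing a Hecke family}\label{sec:family}

Two characters of the family may both vanish at a prime where their product is unramified. To avoid this nuisance we adjust each character at finitely many primes.

Fix a uniformizer $\varpi_\fp$ at every prime $\fp$, viewed as an idele, and let $\omega_\fb$ be the idele class character attached to $\chi_\fb$. Thus $\chi_\fb(\fp)=\omega_\fb(\varpi_\fp)$ if $\omega_\fb$ is unramified at $\fp$, and $\chi_\fb(\fp)=0$ otherwise. Define a completely multiplicative function $\psi_\fb$ on all ideals by
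\[
\psi_\fb(\fp)=\omega_\fb(\varpi_\fp)\in\{\pm1\}\quad\text{if }\fp\nmid\fb,
\qquad
\psi_\fb(\fp)=0\quad\text{if }\fp\mid\fb .
\]

\begin{lemma}\label{lem:family}
There is a multiple $\fc'$ of $\fc$ for which the following hold. All subscripts are assumed to be squarefree ideals in $I(\fc)$.
\begin{enumerate}
\item[(i)] If $(\fa,\fb\fc')=(1)$, then $\psi_\fb(\fa)=\chi_\fb(\fa)$.
\item[(ii)] If $\fa\in I(\fc')$, then $\psi_\fb(\fa)=\psi_\fa(\fb)\,C([\fb],[\fa])$.
\item[(iii)] Suppose that $[\fg\fb_1]=[\fg\fb_2]$ and $(\fb_1,\fb_2)=(1)$. Then $\chi=\psi_{\fb_1}\psi_{\fb_2}$ is a primitive Hecke character of trivial infinite type and conductor $\fb_1\fb_2$, and for all $\fa$,
\[
\psi_{\fg\fb_1}(\fa)\psi_{\fg\fb_2}(\fa)=\chi(\fa)\mathbf 1_{(\fa,\fg)=(1)} .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $\fc'$ be the product of $\fc$ and of those primes whose class in $G$ contains only finitely many primes. We must show that $\chi_\fb(\fp)\ne0$ for $\fp\nmid\fb\fc'$. If not, property (2) shows that $\omega_\fp$ ramifies at some prime $\fl\mid\fb$. By (3), so does $\omega_{\fp'}$ for each of the infinitely many primes $\fp'\nmid\fb\fp$ in the class of $\fp$. By (2) again, $\chi_\fb$ vanishes at all these $\fp'$, which is absurd.

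(ii) Both sides vanish unless $(\fa,\fb)=(1)$. In that case (i) and (2) give $\psi_\fb(\fa)=\chi_\fa(\fb)C([\fb],[\fa])$. In particular $\chi_\fa(\fb)\neq0$, so $\chi_\fa(\fb)=\psi_\fa(\fb)$.

(iii) Since $[\fb_1]=[\fb_2]$, the character $\omega_{\fb_1}\omega_{\fb_2}$ has conductor $\fb_1\fb_2$ by (3), and $\chi$ is by construction the corresponding primitive Hecke character. For all but finitely many $\fp$, property (2) gives $\chi_\fp(\fg)=\pm1$ and
\[
\chi_{\fg\fb_1}(\fp)\chi_{\fg\fb_2}(\fp)=\chi_\fp(\fg)^2\chi_\fp(\fb_1)\chi_\fp(\fb_2)=\chi_{\fb_1}(\fp)\chi_{\fb_2}(\fp).
\]
Hence $\omega_{\fg\fb_1}\omega_{\fg\fb_2}=\omega_{\fb_1}\omega_{\fb_2}$, and the last assertion follows.
\end{proof}

\begin{rem}\label{rem:constant}
Consider the families in which every $\chi_\fb$ has conductor $\fb$ times a divisor of $\fc$. The multiplicative group of a residue field has at most one character of order $2$, so two such families satisfy $\chi'_\fb=\chi_\fb\eta_\fb$ on $I(\fc)$, with $\eta_\fb$ a ray class character modulo $\fc$. Sorting the $\fb$ by $\eta_\fb$ transfers \eqref{eq:main} from one such family to all the others, with a constant depending only on $k$, $\fc$ and $\eps$.

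Without a condition of this kind, some dependence on the family is unavoidable (and $|G|$ does appear in the proof of \cite[Lemma 4.5]{GL}). Indeed, take a family as above and replace $\chi_\fb$ by $\chi_{\fb'}$, where $\fb'$ is $\fb$ with its prime factors of norm at most $X$ removed. This gives a Hecke family, for a larger group $G$, in which all the characters with $\N\fb\le X$ coincide.
\end{rem}

\section{A summation formula without main terms}\label{sec:summation}

Let $k$ have discriminant $d_k$, with $r_1$ real and $r_2$ complex places, and put
\[
\gamma(s)=|d_k|^{s/2}\big(\pi^{-s/2}\Gamma(s/2)\big)^{r_1}\big((2\pi)^{-s}\Gamma(s)\big)^{r_2}.
\]
Let $\chi$ be a primitive quadratic Hecke character of trivial infinite type and conductor $\fq\ne(1)$. We need the following classical facts; see \cite[Chapter VII]{Ne} and \cite[Chapter 5]{IK}. The functions $(s-1)\zeta_k(s)$ and $L(s,\chi)$ are entire and grow at most polynomially in vertical strips, and
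\begin{equation}\label{eq:FE}
\N\fq^{s/2}\gamma(s)L(s,\chi)\quad\text{is invariant under } s\mapsto1-s .
\end{equation}
The root number is $1$ because the function in \eqref{eq:FE} is the quotient of the completed zeta functions of $F$ and $k$, where $F/k$ is the quadratic extension attached to $\chi$.

Let $\fg$ be squarefree and coprime to $\fq$, let $\psi(\fa)=\chi(\fa)\mathbf 1_{(\fa,\fg)=(1)}$, and let $M\ge1$. Set
\[
E(s)=\prod_{\fp\mid\fg}\big(1-\chi(\fp)\N\fp^{-s}\big),
\qquad
Z_\fm(s)=\prod_{\fp\mid\fm}\big(1-\N\fp^{-2s}\big),
\]
and
\begin{equation}\label{eq:H}
H(s)=\tfrac12\Gamma(s/2)M^s,
\qquad
H^*(s)=H(1-s)\,\N\fq^{s-1/2}\,\frac{\gamma(s)}{\gamma(1-s)}\,\frac{E(1-s)}{E(s)} .
\end{equation}
Since $r_1+r_2\ge1$, the quotient $H/\gamma$ is entire. Hence $H$ and $H^*$ are holomorphic for $\Re s>0$. By Stirling's formula, both decay exponentially in vertical strips. The key point is that
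\[
H^*(1/2)=H(1/2).
\]
It follows that the integrand in
\begin{equation}\label{eq:V}
V_{\chi,\fg}(x)=\frac1{2\pi i}\int_{(\sigma)}\big(H^*(s)-H(s)\big)\,\zeta_k(2s)\,Z_{\fg\fq}(s)\,x^{-s}\,ds
\qquad(x>0)
\end{equation}
has no pole at $s=1/2$. So \emph{the integral has the same value for every $\sigma>0$.}

Every ideal factors uniquely as $\fa=\fa_0\fm^2$ with $\fa_0$ squarefree.

\begin{lemma}\label{lem:summation}
For all $K>0$ and $j\ge2$,
\[
\sum_{\substack{\fa\\ \N\fa_0>K}}\psi(\fa)e^{-(\N\fa/M)^2}
=\sumflat_{\N\fa\le K}\psi(\fa)V_{\chi,\fg}(\N\fa)
+O_{k,j}\bigg(MK^2\Big(\frac{\N(\fg\fq)}{MK}\Big)^j\bigg).
\]
\end{lemma}

\begin{proof}
Let $L(s)=\sum_\fa\psi(\fa)\N\fa^{-s}=E(s)L(s,\chi)$. By \eqref{eq:FE}, the function $\gamma L$ is entire, hence so is $HL$, and $H(1-s)L(1-s)=H^*(s)L(s)$. Moving the contour to $\Re s=-1$ and replacing $s$ by $1-s$, we find that
\begin{equation}\label{eq:reflect}
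\int_{(2)}HL\,ds=\int_{(2)}H^*L\,ds .
\end{equation}
Split the Dirichlet series as $L=L_{\le}+L_{>}$, according as $\N\fa_0\le K$ or $\N\fa_0>K$. Since $\psi(\fm^2)=\mathbf 1_{(\fm,\fg\fq)=(1)}$, we have
\[
L_\le(s)=\zeta_k(2s)Z_{\fg\fq}(s)\sumflat_{\N\fa\le K}\psi(\fa)\N\fa^{-s}.
\]
By Mellin inversion and \eqref{eq:reflect}, the sum on the left of the lemma equals
\[
\frac1{2\pi i}\int_{(2)}HL_>\,ds
=\frac1{2\pi i}\int_{(2)}(H^*-H)L_\le\,ds+\frac1{2\pi i}\int_{(2)}H^*L_>\,ds .
\]
The first term on the right is the sum involving $V_{\chi,\fg}$. In the second, move the contour to $\Re s=j$. On this line
\[
|L_>(s)|\le\zeta_k(2)K^{2-j},\qquad |E(1-s)|\le\N\fg^{j},\qquad |E(s)|^{-1}\le\zeta_k(2),
\]
so the integral is $\ll M^{1-j}\N(\fg\fq)^jK^{2-j}$.
\end{proof}

\section{Reduction of Theorem \ref{thm:main} to a recursive estimate}\label{sec:reduction}

Write $\|\cdot\|$ for the $\ell^2$ norm, and define
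\[
B(M,N)=\sup_{\|\lambda\|=1}\ \sumflat_{\N\fa\le M}\Big|\sumstar_{\N\fb\le N}\lambda_\fb\psi_\fb(\fa)\Big|^2 .
\]
This is nondecreasing in both variables, it vanishes for $M<1$, and trivially $B(M,N)\ll MN$. As in \cite{HB} and \cite{GL}, consider the statements
\begin{equation*}\tag{$E_\alpha$}
B(M,N)\ll(MN)^\eps(M+N^\alpha)\qquad\text{for all }M,N\ge1\text{ and }\eps>0 .
\end{equation*}

\begin{thm}\label{thm:exponent}
The statement $(E_2)$ is true, and $(E_\alpha)$ implies $(E_{2-1/\alpha})$ for $1\le\alpha\le2$.
\end{thm}

Both assertions will come from the next estimate. From now on, $X\lesssim X'$ means that $|X|\ll M^{O(\eps)}X'$, with an absolute constant in the exponent.

\begin{prop}\label{prop:rec}
Let $M\ge N\ge1$ and $0<\eps<1/4$, and put $K=N^2M^{\eps-1}$. Then $B(M,N)\lesssim M+\Delta$, where
\[
\Delta=\sup_{\substack{1\le A\le K\\ 1\le Y\le N}}\min\bigg\{\frac MY,\sqrt{\frac MA}\bigg\}B(A,Y),
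\]
and $\Delta=0$ if $K<1$.
\end{prop}

We postpone the proof to Section~\ref{sec:proof}, and first deduce the two theorems. This needs the usual symmetry of $B$ (compare \cite[Lemma 1]{HB} and \cite[Lemma 4.5]{GL}).

\begin{lemma}\label{lem:symmetry}
We have $B(M,N)\ll B(N,M)$ for $M,N\ge1$.
\end{lemma}

\begin{proof}
Write a squarefree ideal as $\fa=\fd\fe$ with $\fd=(\fa,\fc')$. Lemma~\ref{lem:family}(ii) gives
\[
\psi_\fb(\fa)=\psi_\fb(\fd)\,C([\fb],[\fe])\,\psi_\fe(\fb).
\]
There are $O(1)$ choices of $\fd$ and $[\fe]$, and for each of them the first two factors can be absorbed into $\lambda_\fb$. What remains is the transpose of a submatrix of the matrix defining $B(N,M)$. Transposition preserves the operator norm.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:exponent}]
Let $1\le\beta\le2$. Since $B(M,N)\le B(M+N^\beta,N)$, the statement $(E_\beta)$ holds as soon as $B(M,N)\lesssim M$ for $M\ge N^\beta$. By Proposition~\ref{prop:rec}, it is enough that $\Delta\lesssim M$ in this range.

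The trivial bound $B(A,Y)\ll AY$ gives $\Delta\ll MK\lesssim N^2$, which proves $(E_2)$. Now assume $(E_\alpha)$. By Lemma~\ref{lem:symmetry} we have $B(A,Y)\lesssim Y+A^\alpha$ in the definition of $\Delta$. Use the first entry of the minimum against $Y$ and the second against $A^\alpha$. This gives
\[
\Delta\lesssim M+M^{1/2}K^{\alpha-1/2}\lesssim M+M^{1-\alpha}N^{2\alpha-1},
\]
and the last term is at most $M$ when $M\ge N^{2-1/\alpha}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By induction, Theorem~\ref{thm:exponent} gives $(E_{1+1/n})$ for every $n\ge1$. Taking $n\ge1/\eps$, we obtain $(E_1)$.

It remains to return from $\psi_\fb$ to $\chi_\fb$. For squarefree $\fa,\fb\in I(\fc)$ we have
\[
\chi_\fb(\fa)=\sum_{\substack{\fd\fe=\fa\\ \fd\mid\fb\fc',\ \fe\in I(\fc')}}\chi_\fb(\fd)\psi_\fb(\fe),
\]
because only $\fd=(\fa,\fb\fc')$ can contribute, and Lemma~\ref{lem:family}(i) applies to that term. By Cauchy--Schwarz and the divisor bound, the left side of \eqref{eq:main} is
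\[
\ll M^\eps\sum_\fd\ \sumflat_{\N\fe\le M}\Big|\sumstar_{\substack{\N\fb\le N\\ \fd\mid\fb\fc'}}\lambda_\fb\chi_\fb(\fd)\psi_\fb(\fe)\Big|^2
\le M^\eps B(M,N)\sumstar_{\N\fb\le N}\tau(\fb\fc')|\lambda_\fb|^2 .
\]
Now apply $(E_1)$.
\end{proof}

\section{Proof of Proposition \ref{prop:rec}}\label{sec:proof}

We remove a coprimality condition in the standard way; this is the simplest case of \cite[Lemma 10]{HB}.

\begin{lemma}\label{lem:bilinear}
If the sequences $x$ and $y$ are supported on ideals of norm at most $Y$, then
\[
\sumflat_{\N\fa\le A}\Big|\sumstar_{(\fb_1,\fb_2)=(1)}x_{\fb_1}y_{\fb_2}\psi_{\fb_1}(\fa)\psi_{\fb_2}(\fa)\Big|
\ll Y^\eps B(A,Y)\,\|x\|\,\|y\| .
\]
\end{lemma}

\begin{proof}
Detect coprimality by $\sum_{\fd\mid(\fb_1,\fb_2)}\mu(\fd)$ and apply Cauchy--Schwarz in $\fa$. The left side is then at most
\[
B(A,Y)\sum_\fd\Big(\sum_{\fb:\,\fd\mid\fb}|x_\fb|^2\Big)^{1/2}\Big(\sum_{\fb:\,\fd\mid\fb}|y_\fb|^2\Big)^{1/2}.
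\]
Cauchy--Schwarz in $\fd$ and the divisor bound complete the proof.
\end{proof}

\subsection{Opening the square}

Split the $\fb$-sum in $B(M,N)$ into $O(\log 2N)$ pieces and apply Cauchy--Schwarz. We may then assume that $\|\lambda\|=1$ and that $\lambda$ is supported on squarefree $\fb\in I(\fc)$ in a single class of $G$, with $N'/2<\N\fb\le N'$ for some $N'\le N$. Put $S(\fa)=\sum_\fb\lambda_\fb\psi_\fb(\fa)$. By positivity,
\[
\sumflat_{\N\fa\le M}|S(\fa)|^2\le B(K,N)+e\,\Sigma,
\qquad
\Sigma=\sum_{\substack{\fa\\ \N\fa_0>K}}e^{-(\N\fa/M)^2}|S(\fa)|^2 .
\]
Since $N\le M$ and $K\le M^{1+\eps}$, we have $B(K,N)\lesssim\Delta$. It remains to bound $\Sigma$.

Expand the square. The diagonal contributes $O(M)$. Write each remaining pair as $(\fg\fb_1,\fg\fb_2)$ with $(\fb_1,\fb_2)=(1)$. In view of the support of $\lambda$, the off-diagonal pairs are exactly those with $\N\fg\le N'/2$. By Lemma~\ref{lem:family}(iii), we may apply Lemma~\ref{lem:summation} to each of them, with
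\[
\chi=\psi_{\fb_1}\psi_{\fb_2},\qquad \fq=\fb_1\fb_2\neq(1),\qquad j=5/\eps .
\]
As $\N(\fg\fq)\le N^2=M^{1-\eps}K$ and $K\le M^2$, each error term is $O(1)$. The total error is therefore $\ll(\sum_\fb|\lambda_\fb|)^2\ll N\le M$. Letting $A$ run over those of the numbers $K,K/2,K/4,\dots$ that are at least $1$, we obtain
\begin{equation}\label{eq:Sigma}
\Sigma=\sumstar_{\N\fg\le N'/2}\ \sum_A T(\fg,A)+O(M),
\end{equation}
where
\[
T(\fg,A)=\sumflat_{\substack{A/2<\N\fa\le A\\(\fa,\fg)=(1)}}\ \sumstar_{(\fb_1,\fb_2)=(1)}
\lambda_{\fg\fb_1}\overline{\lambda_{\fg\fb_2}}\,\psi_{\fb_1}(\fa)\psi_{\fb_2}(\fa)\,V_{\chi,\fg}(\N\fa).
\]

\subsection{Separating the variables}

Fix $\fg$ and $A$, and put $Y=N'/\N\fg$, so that $Y/2<\N\fb_i\le Y$ in $T(\fg,A)$. Insert the integral \eqref{eq:V}, taken on either of the lines $\sigma=\eps$ and $\sigma=1/2-\eps$. Since $\chi(\fp)^2=1$ for $\fp\mid\fg$,
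\[
Z_\fg(s)\frac{E(1-s)}{E(s)}
=\prod_{\fp\mid\fg}\Big(1+\frac{\chi(\fp)}{\N\fp^{s}}\Big)\Big(1-\frac{\chi(\fp)}{\N\fp^{1-s}}\Big)
=\sum_{\fd\mid\fg}\sum_{\fe\mid\fg}\frac{\mu(\fe)\chi(\fd\fe)}{\N\fd^{s}\,\N\fe^{1-s}} .
\]
So $\fb_1$ and $\fb_2$ separate in both halves of the integrand:
\begin{align*}
H^*(s)Z_{\fg\fq}(s)&=H(1-s)\frac{\gamma(s)}{\gamma(1-s)}
\sum_{\fd\mid\fg}\sum_{\fe\mid\fg}\frac{\mu(\fe)}{\N\fd^{s}\,\N\fe^{1-s}}\,u_{\fd\fe}(\fb_1)\,u_{\fd\fe}(\fb_2),\\
H(s)Z_{\fg\fq}(s)&=H(s)Z_\fg(s)\,Z_{\fb_1}(s)\,Z_{\fb_2}(s),
\end{align*}
where $u_\fm(\fb)=\psi_\fb(\fm)\,\N\fb^{s-1/2}Z_\fb(s)$.

The double sum has $\tau(\fg)^2\lesssim1$ terms, with coefficients of modulus at most $1$. Also $|Z_\fm(s)|\le\tau(\fm)$, so that $u_{\fd\fe}(\fb_i)\lesssim Y^{\sigma-1/2}$. For each $s$, take absolute values in the $\fa$-sum and apply Lemma~\ref{lem:bilinear} to every term. Neither line meets the pole of $\zeta_k(2s)$, and the gamma factors decay exponentially, so integrating over $s$ gives
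\[
T(\fg,A)\lesssim\big(M^{1-\sigma}Y^{2\sigma-1}+M^\sigma\big)A^{-\sigma}B(A,Y)\sum_{\fb}|\lambda_{\fg\fb}|^2 .
\]
As $Y\le M$ and $\sigma<1/2$, the factor in front of $B(A,Y)$ is at most
\[
2\Big(\frac MY\Big)^{1-2\sigma}\Big(\frac MA\Big)^{\sigma}.
\]
This is $\lesssim M/Y$ when $\sigma=\eps$, and $\lesssim\sqrt{M/A}$ when $\sigma=1/2-\eps$. Choosing the better line for each $\fg$ and $A$, we conclude that
\[
T(\fg,A)\lesssim\Delta\sum_\fb|\lambda_{\fg\fb}|^2 .
\]
There are $O(\log2M)$ values of $A$, and $\sum_\fg\sum_\fb|\lambda_{\fg\fb}|^2=\sum_\fb\tau(\fb)|\lambda_\fb|^2\lesssim1$. Hence \eqref{eq:Sigma} gives $\Sigma\lesssim M+\Delta$. This proves Proposition~\ref{prop:rec}, and with it Theorem~\ref{thm:main}. \qed

\begin{thebibliography}{CFKRS}

\bibitem[Ar]{Ar} J.~V. Armitage, \emph{Zeta functions with a zero at $s=\frac12$}, Invent. Math. \textbf{15} (1972), 199--205.

\bibitem[Ce]{Ce} M.~\v Cech, \emph{Mean value of real Dirichlet characters using a double Dirichlet series}, Canad. Math. Bull. (2023); arXiv:2007.07800.

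\bibitem[CFKRS]{CFKRS} J.~B. Conrey, D.~W. Farmer, J.~P. Keating, M.~O. Rubinstein and N.~C. Snaith, \emph{Integral moments of $L$-functions}, Proc. London Math. Soc. (3) \textbf{91} (2005), 33--104.

\bibitem[dF]{dF} A.~de Faveri, \emph{Optimal large sieve for fixed order characters}, arXiv:2610.04045.

\bibitem[FF]{FF} B.~Fisher and S.~Friedberg, \emph{Double Dirichlet series over function fields}, Compos. Math. \textbf{140} (2004), 613--630.

\bibitem[GL]{GL} L.~Goldmakher and B.~Louvel, \emph{A quadratic large sieve inequality over number fields}, Math. Proc. Cambridge Philos. Soc. \textbf{154} (2013), 193--212; arXiv:1112.1642.

\bibitem[HB]{HB} D.~R. Heath-Brown, \emph{A mean value estimate for real character sums}, Acta Arith. \textbf{72} (1995), 235--275.

\bibitem[IK]{IK} H.~Iwaniec and E.~Kowalski, \emph{Analytic Number Theory}, Amer. Math. Soc. Colloq. Publ. 53, 2004.

\bibitem[JLT]{JLT} Y.~Jiang, Y.-K. Lau and Z.~Tang, \emph{The quadratic large sieve on dyadic intervals}, arXiv:2612.48721.

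\bibitem[Li]{Li} Z.~Liu, \emph{Explicit quadratic large sieve inequality}, arXiv:2505.09637.

\bibitem[Ne]{Ne} J.~Neukirch, \emph{Algebraic Number Theory}, Grundlehren Math. Wiss. 322, Springer, 1999.

\bibitem[O]{O} K.~Onodera, \emph{Bound for the sum involving the Jacobi symbol in $\mathbb Z[i]$}, Funct. Approx. Comment. Math. \textbf{41} (2009), 71--103.

\end{thebibliography}

\end{document}
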